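\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\G}{\mathrm G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gh}{\mathfrak h}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Purely coclosed G$_{\mathbf 2}$-structures on spin 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

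\begin{document}

\begin{abstract}
We prove that every spin 7-manifold admits purely coclosed G$_2$-structures, and that on closed manifolds these structures satisfy the parametric $h$-principle. The metrics they induce are $C^0$-dense among all Riemannian metrics, even if the 4-form is required to be exact. On closed manifolds we give a necessary and sufficient criterion for a metric to be approximated with the 4-form in a given cohomology class. As an intermediate step, we show that the scalar torsion of a coclosed G$_2$-structure can be prescribed arbitrarily by a perturbation which is small in $C^{0,1/2}$, and that this exponent is optimal. Finally, we apply the results to nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

A G$_2$-structure on a 7-manifold $M$ is a 3-form $\f$ modelled at every point on the cross product of the imaginary octonions. It determines a metric $g_\f$, an orientation and a 4-form $*_\f\f$, and such structures exist exactly when $M$ is spin \cite{Gra}. The \emph{scalar torsion} of $\f$ is the function $\tau_0=\frac17*_\f(\d\f\W\f)$. One calls $\f$ \emph{coclosed} if $\d*_\f\f=0$, and \emph{purely coclosed} if
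\begin{equation}\label{pcc}
\d*_\f\f=0,\qquad \d\f\W\f=0.
\end{equation}
This is the class $\mathcal W_3$ of Fern\'andez and Gray \cite{FG}. Up to a conformal change, \eqref{pcc} is also the form taken by the gravitino and dilatino equations of the G$_2$-Strominger system \cite{FI,CGT}.

\smallskip

Crowley and Nordstr\"om \cite{CN} proved that coclosed G$_2$-structures satisfy an $h$-principle, and Mayther \cite{May} gave another proof by convex integration. The known constructions of purely coclosed structures, on the other hand, use special features of the manifold, such as a torus fibration \cite{CGT} or a group action. Del Barco, Moroianu and Raffero \cite{dBMR} found algebraic criteria for a left-invariant metric on a 2-step nilpotent Lie group to be induced by a left-invariant purely coclosed G$_2$-structure. They deduced that such structures exist unless the Lie algebra is $\gh_3\oplus\R^4$, $\gn_{7,2,A}$ or $\gn_{7,2,B}$, and they pointed out the lack of a general existence theorem. Their classification of Lie algebras was extended to all nilpotency steps by Bazzoni, Garv\'in and Mu\~noz \cite{BGM} and by Bazzoni and Petracci \cite{BP}. The last paper leaves open whether purely coclosed G$_2$-structures satisfy an $h$-principle, and whether their 4-form can be exact.

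\smallskip

In this paper we study the existence problem and the metric problem of \cite{dBMR} on arbitrary 7-manifolds, with no invariance assumption. Our first result answers both questions of \cite{BP} in this setting.

\begin{theorem}\label{thA}
Let $M$ be a spin $7$-manifold, compact or not, and let $a\in H^4(M;\R)$. Every homotopy class of $\G_2$-structures on $M$ contains a purely coclosed structure $\f$ with $[*_\f\f]=a$. If $M$ is closed, the inclusion of the space of purely coclosed $\G_2$-structures into the space of all $\G_2$-structures is a weak homotopy equivalence.
\end{theorem}

We then turn to the induced metrics. Given a metric $g$ and a 4-form $\alpha$, let $\mu_g(\alpha)$ be the function on $M$ whose value at each point is the largest eigenvalue of Clifford multiplication by $\alpha$ (see also \eqref{mu}). For $a\in H^4(M;\R)$ we put
\[
\mu_g(a)=\inf_{\alpha\in a}\,\sup_M\,\mu_g(\alpha).
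\]

\begin{theorem}\label{thB}
Let $(M,g)$ be a Riemannian spin $7$-manifold. Fix a homotopy class of $\G_2$-structures on $M$.
\begin{enumerate}[$($i$)$]
\item For every continuous function $\ep>0$, this class contains a purely coclosed $\G_2$-structure $\f$ such that $*_\f\f$ is exact and $|g_\f-g|_g<\ep$.
\item Let $M$ be closed and $a\in H^4(M;\R)$. Then $g$ is a uniform limit of metrics induced by purely coclosed $\G_2$-structures $\f$ in this class with $[*_\f\f]=a$ if and only if $\mu_g(a)\le1$.
\end{enumerate}
\end{theorem}

The $C^0$ topology cannot be replaced by the $C^1$ topology, because the metric of a purely coclosed structure has non-positive scalar curvature (Remark \ref{remC1}). Part (i) may thus be compared with Lohkamp's theorem on the $C^0$-density of metrics of negative scalar curvature \cite{Loh}. As far as we know, Theorem \ref{thB} is new also for coclosed structures.

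Both theorems rest on the next one. On non-compact manifolds we use the strong (Whitney) H\"older topologies.

\begin{theorem}\label{thC}
Let $\f$ be a coclosed $\G_2$-structure on a $7$-manifold $M$ and let $f\in C^\infty(M)$. There exist coclosed $\G_2$-structures $\f'$ with scalar torsion $f$ such that $*_{\f'}\f'-*_\f\f$ is exact and arbitrarily small in $C^{0,1/2}$. If the scalar torsion of $\f$ is different from $f$, this fails in $C^{0,\theta}$ for every $\theta>\frac12$.
\end{theorem}

A parametric and relative version is given in Theorem \ref{thpar}. For nilmanifolds we obtain the following counterpart of the results of \cite{dBMR}.

\begin{corollary}\label{cornil}
Let $g$ be a left-invariant metric on a $7$-dimensional compact nilmanifold $\Gamma\backslash N$ with Lie algebra $\gn$, and let $a\in H^4(\Gamma\backslash N;\R)$. Then $g$ is a uniform limit of metrics induced by purely coclosed $\G_2$-structures with $[*_\f\f]=a$ if and only if $a$ has a representative $\alpha\in\Lambda^4\gn^*$ with $\mu_g(\alpha)\le1$. For $a=0$ this holds for every $\gn$ and every $g$.
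\end{corollary}

In particular, the three exceptional Lie algebras of \cite{dBMR} are no longer exceptional once invariance is dropped. Our results do not describe the metrics which are induced exactly, and they do not decide whether a \emph{left-invariant} purely coclosed structure on a nilmanifold can have exact 4-form.

\smallskip

To prove Theorem \ref{thC} we work on very small balls. There the linearized equation is a double divergence, which can be solved with compact support up to eight obstructions, and the quadratic term removes them. This strategy comes from the obstruction-free gluing of initial data in general relativity, due to Czimek and Rodnianski \cite{CR}, and we follow Mao, Oh and Tao \cite{MOT} in implementing it with Bogovski\u{\i} operators and localized bumps. What makes it work here, with no sign condition on $f$, is that the quadratic term takes both signs. To prove Theorem \ref{thB} we apply the corrugations of Nash and Kuiper \cite{Nash,Kui} to spinor fields, in the spirit of Gromov's convex integration \cite{Gro}.

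Sect.~\ref{s2} collects the facts on G$_2$-structures that we need. In Sect.~\ref{s3} we solve the equation for the scalar torsion near the flat structure, and in Sect.~\ref{s4} we deduce Theorem \ref{thC}. Theorems \ref{thA} and \ref{thB} are proved in Sect.~\ref{s5}, and nilmanifolds are discussed in Sect.~\ref{s6}.

\section{Preliminaries on G$_2$-structures}\label{s2}

\subsection{Positive 4-forms}
Our general references are \cite{Bry,Joy}. On $\R^7$, with coframe $e^i=\d x_i$ and volume form $\vol_0$, the flat structure is
\[
\begin{split}
\f_0&=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245},\\
\psi_0=*\f_0&=e^{1234}+e^{1256}+e^{3456}+e^{1367}+e^{1457}+e^{2357}-e^{2467}.
\end{split}
\]
The orbit $\Lambda^4_+$ of $\psi_0$ under $\GL^+(7,\R)$ is open, with stabilizer $\G_2$. Its elements are called \emph{positive}. We fix an orientation of $M$ and consider only G$_2$-structures inducing it. Then $\f\mapsto\psi=*_\f\f$ is a bijection onto the positive 4-forms, whose inverse we denote by $\Theta$. We write $g_\psi$ and $\tau_0(\psi)$ for the metric and the scalar torsion of $\Theta(\psi)$.

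In oriented coordinates, $\tau_0(\psi)=\sum_i a^i(\psi)\,\partial_i\psi$ for certain smooth maps $a^i:\Lambda^4_+\to(\Lambda^4)^*$. If $c>0$ is a constant and $F$ is a diffeomorphism, then
\begin{equation}\label{scal}
\tau_0(c^4F^*\psi)=\pm\, c^{-1}\,\tau_0(\psi)\circ F,
\end{equation}
where the sign is negative exactly when $F$ reverses the orientation.

Let $\pi_1,\pi_7,\pi_{27}$ be the projections of $\Lambda^4$ onto $\R\psi_0$, onto $\Lambda^1\W\f_0$, and onto the orthogonal complement $\Lambda^4_{27}$ of their sum. By \cite[Prop.~10.3.5]{Joy}, the derivative of $\Theta$ at $\psi_0$ is
\begin{equation}\label{J}
J=*\left(\tfrac34\pi_1+\pi_7-\pi_{27}\right).
\end{equation}
As $\f_0\W*\alpha$ depends only on $\pi_7\alpha$, we have $\f_0\W J\alpha=\f_0\W*\alpha$ for all $\alpha\in\Lambda^4$.

\subsection{Spinors}\label{sspin}
Let $(M,g)$ be spin, with real spinor bundle $\Sigma$, of rank 8. Clifford multiplication by a unit covector is an orthogonal complex structure on $\Sigma$, and for $s\neq0$ the map $\xi\mapsto\xi\cdot s$ is an isomorphism from $T^*M$ to $s^\perp$. Clifford multiplication identifies $\Lambda^4T^*M$ with the trace-free symmetric endomorphisms of $\Sigma$, and $\tr(\alpha\cdot\beta\,\cdot)=8\langle\alpha,\beta\rangle$. A 4-form anticommutes with a unit covector $\nu$ if and only if it lies in $\nu\W\Lambda^3T^*M$.

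For a spinor $s$, we define the 4-form $\Psi(s)$ by
\begin{equation}\label{Psi}
\Psi(s)\,\cdot\;=|s|^2\,\Id-8\,s\otimes s.
\end{equation}
The form $\psi_0$ acts by $-7$ on the $\G_2$-invariant spinor and by $1$ on its orthogonal complement. Hence, at each point, the forms $\Psi(s)$ with $|s|=1$ are precisely the positive 4-forms inducing $g$. Globally, every G$_2$-structure inducing $g$ comes in this way from a unit spinor field, for a suitable spin structure (see \cite[Sect.~2.2]{CN}). Since $\langle\alpha,\Psi(s)\rangle=-\langle\alpha\cdot s,s\rangle$, we have at each point
\begin{equation}\label{mu}
\mu_g(\alpha)=\max\{-\langle\alpha,\psi\rangle\ :\ \psi\text{ positive},\ g_\psi=g\}.
\end{equation}
So $\mu_g$ is convex and does not depend on the spin structure. Moreover, $\mu_{c^2g}=c^{-4}\mu_g$ for every function $c>0$, and $\mu_{g_\psi}(\psi)=1$.

\section{The structure of the equation near the flat model}\label{s3}

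Let $B\subset\R^7$ be the open unit ball and $\|\cdot\|_k$ the norm of the Sobolev space $H^k(B)$. We denote by $H^k_0$ and $C^\infty_0$ the spaces of functions, or forms, of class $H^k$ and $C^\infty$ on $\R^7$ which are supported in $\bar B$. Recall that $H^k(B)$ is an algebra for $k\ge4$ and that $H^5(B)\subset C^1(\bar B)$. Therefore $\tau_0$ is a smooth map from a small ball around $\psi_0$ in $H^5(B)$ to $H^4(B)$, and each of its derivatives is bounded on this ball.

For a 3-form $\gamma$ and a function $v$ we set
\[
\begin{gathered}
L\gamma=D\tau_0(\psi_0)(\d\gamma),\qquad q(\gamma)=\tfrac12D^2\tau_0(\psi_0)(\d\gamma,\d\gamma),\\
m(v)=\Big(\int v,\int x_1v,\dots,\int x_7v\Big)\in\R^8,\qquad Q(\gamma)=m(q(\gamma)).
\end{gathered}
\]

\subsection{The linear term}
We have $7(L\gamma)\vol_0=\f_0\W\d J\d\gamma=-\d(\f_0\W*\d\gamma)$, that is,
\begin{equation}\label{L}
L\gamma=-\frac17\sum_{i,j}\langle e^i\W\f_0,\ e^j\W\partial_i\partial_j\gamma\rangle.
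\end{equation}
In particular, $L(u\f_0)=-\frac47\Delta u$, where $\Delta=\sum\partial_i^2$.

\begin{lemma}\label{lin}
There are linear operators $\Pi$ and $S$, the first with values in functions and the second with values in $3$-forms, such that:
\begin{enumerate}[$1)$]
\item $LSv=v-\Pi v$ for $v\in H^4_0$, and $\Pi v=0$ if $m(v)=0$;
\item $S:H^k_0\to H^{k+2}_0$ is bounded for every $k\ge0$;
\item $[\partial^I,S]:H^{3+j}_0\to H^6_0$ is bounded for every multi-index $I$ of length $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Associate to $\beta\in\Lambda^3$ the quadratic form $\xi\mapsto\langle\xi\W\f_0,\xi\W\beta\rangle$. This is a $\G_2$-equivariant map to $\R\oplus S^2_0\R^7$, and the two summands are irreducible. It sends $\f_0$ to $4|\xi|^2$, and it sends $e^{127}$ to a form with value $0$ at $e^1$ and $1$ at $e^3$. Hence it is onto. By \eqref{L}, there are constant 3-forms $\beta_{ij}$ with $L(u\beta_{ij})=\partial_i\partial_ju$ for all functions $u$.

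The Bogovski\u{\i} operators $T_1,\dots,T_7$ of $B$ are pseudodifferential operators of order $-1$ which preserve the property of being supported in $\bar B$, and which satisfy $\sum\partial_iT_iv=v$ whenever $\int v=0$; see \cite[Sect.~3]{CM}. If $m(v)=0$, then $\int T_iv=-\int x_iv=0$, and so $v=\sum\partial_i\partial_jT_jT_iv$. Choose $\vartheta_0,\dots,\vartheta_7\in C_c^\infty(B)$ such that the $m(\vartheta_a)$ form the standard basis of $\R^8$, and put
\[
\Pi v=\sum_a m_a(v)\,\vartheta_a,\qquad Sv=\sum_{i,j}\big(T_jT_i(v-\Pi v)\big)\,\beta_{ij}.
\]
Then 1) holds. As $\Pi$ is smoothing, $S$ has order $-2$ and $[\partial^I,S]$ has order $j-3$. This gives 2) and 3).
\end{proof}

\subsection{The quadratic term}

\begin{lemma}\label{quad}
Let $V\subset B$ be a neighbourhood of a point $x$, let $\eta>0$, and choose a sign. There is a smooth $3$-form $\kappa$, compactly supported in $V$, with $L\kappa=0$ and $|Q(\kappa)\mp(1,x)|<\eta$.
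\end{lemma}

\begin{proof}
We first construct a smooth $\kappa$ with compact support in $B$ such that $L\kappa=0$ and $\int q(\kappa)\neq0$. Write $\Theta(\psi_0+t\,\d\kappa)=\f_0+t\f_1+t^2\f_2+O(t^3)$, so that $\f_1=J\d\kappa$. If $L\kappa=0$, then $7q(\kappa)\vol_0=\d\f_1\W\f_1+\d\f_2\W\f_0$, whence
\begin{equation}\label{CS}
7\int q(\kappa)=\int\d\f_1\W\f_1.
\end{equation}
Let $\beta=e^{135}+e^{146}$ and $\beta'=e^{235}+e^{246}$. The forms $e^7\W\beta$ and $e^7\W\beta'$ are orthogonal to $\psi_0$ and to all $e^i\W\f_0$, so they lie in $\Lambda^4_{27}$. Their Hodge duals $b$ and $b'$ satisfy $b\W b'=\beta\W\beta'=-2e^{123456}$. Fix a non-zero $\chi\in C_c^\infty(B)$ and set, for large $\lambda$,
\[
\gamma=\chi\,(\beta\cos\lambda x_7+\beta'\sin\lambda x_7),\qquad
\kappa=-\lambda^{-2}\big(\Delta\gamma+\tfrac74(L\gamma)\,\f_0\big).
\]
Then $L\kappa=0$, because $L$ commutes with $\Delta$. Let us write $O(\lambda^k)$ for a form whose derivatives of order $j$ are bounded by $C_j\lambda^{k+j}$ for all $j\geq0$. The coefficient of $\partial_7^2$ in \eqref{L} vanishes on $\beta$ and $\beta'$, so $L\gamma=O(\lambda)$ and $\kappa=\gamma+O(\lambda^{-1})$. From \eqref{J} we get
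\[
\f_1=\lambda\chi\,(b\sin\lambda x_7-b'\cos\lambda x_7)+O(1),\qquad
\d\f_1\W\f_1=-\lambda^3\chi^2\,e^7\W b\W b'+O(\lambda^2).
\]
Thus \eqref{CS} is non-zero for large $\lambda$. We fix such a $\kappa$.

Now let $F(y)=\pm(y-x)/\rho$ and $\kappa'=\rho^4F^*\kappa$, which is supported in $V$ for small $\rho>0$. Since $\rho^4F^*\psi_0=\psi_0$, formula \eqref{scal} gives $L\kappa'=0$ and $q(\kappa')=\pm\rho^{-1}q(\kappa)\circ F$. By choosing the sign in $F$ and multiplying $\kappa'$ by a constant, we can make $\int q(\kappa')$ equal to either $1$ or $-1$. The $L^1$ norm of $q(\kappa')$ is then independent of $\rho$, so $Q(\kappa')=\pm(1,x)+O(\rho)$.
\end{proof}

\subsection{Local solvability}
From now on $P$ is a closed disc of finite dimension, possibly a point. A \emph{family} is a map on $P$ which is continuous for the topology of $C^\infty$ convergence on compact sets.

\begin{proposition}\label{loc}
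There are constants $\delta,C>0$, depending only on $\dim P$, with the following property. Let $\psi_p$ be a family of $4$-forms on $\bar B$ and $h_p\in C_0^\infty$ a family of functions, with $\|\psi_p-\psi_0\|_5<\delta$ and $\|h_p\|_4<\delta$. Then there is a family of $3$-forms $\gamma_p\in C^\infty_0$ such that $\psi_p+\d\gamma_p$ is positive and
\[
\tau_0(\psi_p+\d\gamma_p)=\tau_0(\psi_p)+h_p,\qquad\|\gamma_p\|_6\le C\,\|h_p\|_4^{1/2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a finite-dimensional subspace of $\ker L$.}
Take affinely independent points $y_0,\dots,y_7\in B$. The vectors $w_a=(1,y_a)$ define an isomorphism $Wz=\sum z_aw_a$ of $\R^8$. Let $Z\subset\R^8$ be the closed unit ball. By the contraction principle, there is $\eta>0$ such that every map $Z\to\R^8$ at $C^1$-distance less than $\eta$ from $-4W$ has a unique zero, which depends continuously on the map.

Let $n=\dim P+9$. By Lemma \ref{quad}, applied at distinct points near each $y_a$, there are forms $\kappa^\pm_{a,i}\in\ker L$, for $0\le a\le7$ and $1\le i\le n$, with pairwise disjoint compact supports in $B$ and with $Q(\kappa^\pm_{a,i})$ as close to $\pm w_a$ as we wish. Let $K$ be their span, with the Euclidean norm making them orthonormal, and let $K_a^\pm$ be the span of $\kappa^\pm_{a,1},\dots,\kappa^\pm_{a,n}$. Given unit vectors $k_a^\pm\in K_a^\pm$, put
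\begin{equation}\label{kz}
\kappa(z)=\sum_{a}\big((1+z_a)k_a^++(1-z_a)k_a^-\big),\qquad z\in Z.
\end{equation}
As the supports are disjoint, $Q(k_a^\pm)$ is a convex combination of the $Q(\kappa^\pm_{a,i})$, and
\[
Q(\kappa(z))=\sum_a\big((1+z_a)^2Q(k_a^+)+(1-z_a)^2Q(k_a^-)\big).
\]
We can therefore choose the $\kappa^\pm_{a,i}$ so that, for all unit vectors $k_a^\pm$,
\begin{equation}\label{QW}
\|Q(\kappa(\cdot))-4W\|_{C^1(Z)}<\eta/4.
\end{equation}

\smallskip
\emph{Step 2: reduction to eight equations.}
The expression
\[
\cN_\psi(\gamma)=\tau_0(\psi+\d\gamma)-\tau_0(\psi)-L\gamma
\]
defines a smooth map from a neighbourhood of $(\psi_0,0)$ in $H^5(B)\times H^6_0$ to $H^4_0$. It satisfies $\cN_\psi(0)=0$ and $D\cN_{\psi_0}(0)=0$. We shrink the neighbourhood so that
\begin{equation}\label{half}
\|D\cN_\psi(\gamma)\|\cdot\|S\|_{H^4_0\to H^6_0}\le\tfrac12
\end{equation}
on it. For $(\psi,h,\kappa)$ close to $(\psi_0,0,0)$ in $H^5(B)\times H^4_0\times K$, the right hand side of
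\begin{equation}\label{fix}
v=h-\cN_\psi(\kappa+Sv)
\end{equation}
is a contraction of a small ball in $H^4_0$. Its fixed point $v$ depends smoothly on $(\psi,h,\kappa)$, and $\|v\|_4\le C(\|h\|_4+|\kappa|)$. By Lemma \ref{lin}, the form $\gamma=\kappa+Sv$ satisfies
\[
\tau_0(\psi+\d\gamma)-\tau_0(\psi)=h-\Pi v.
\]
So it suffices to find a zero $\kappa$ of the smooth map $\Phi(\psi,h,\kappa)=m(v)\in\R^8$.

For $\psi=\psi_0$ and $h=0$, equation \eqref{fix} gives $v=-q(\kappa)+O(|\kappa|^3)$. Taylor's formula in the variable $\kappa$ thus reads
\begin{equation}\label{tay}
\Phi(\psi,h,\kappa)=\Phi(\psi,h,0)+\ell_{\psi,h}(\kappa)-Q(\kappa)+R(\psi,h,\kappa),
\end{equation}
where $\ell_{\psi,h}=D_\kappa\Phi(\psi,h,0)$ and, for some constant $C_0$,
\[
\begin{gathered}
|\Phi(\psi,h,0)|\le C_0\|h\|_4,\\
|R|+|\kappa|\,|D_\kappa R|\le C_0\big(\|\psi-\psi_0\|_5+\|h\|_4+|\kappa|\big)|\kappa|^2.
\end{gathered}
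\]

\smallskip
\emph{Step 3: solution of the reduced equations.}
Fix $C_1$ with $C_0/C_1^2<\eta/4$ and let $t_p=C_1\|h_p\|_4^{1/2}$. On the open set $P'=\{p:h_p\ne0\}$, we choose the vectors $k_a^\pm$ so that $\ell_p=\ell_{\psi_p,h_p}$ is negligible on them.

The non-surjective linear maps $K_a^\pm\to\R^8$ form a finite union of submanifolds of codimension at least $n-7>\dim P$. By transversality, $\ell_p|_{K_a^\pm}$ can be approximated on $P'$ by surjective maps depending continuously on $p$, with error smaller than any given positive continuous function. Their kernels form a vector bundle of rank $\dim P+1$ over $P'$, which has a unit section $k_a^\pm(p)$. Let $\kappa_p(z)$ be given by \eqref{kz} with these vectors. Since $t_p>0$ on $P'$, we can arrange that
\[
\|t_p^{-1}\ell_p(\kappa_p(\cdot))\|_{C^1(Z)}<\eta/4.
\]

Now consider the map $z\mapsto t_p^{-2}\Phi(\psi_p,h_p,t_p\kappa_p(z))$. The first two terms of \eqref{tay} each contribute less than $\eta/4$ to its $C^1$ norm. The last one contributes at most a constant times $\delta+C_1\delta^{1/2}$, which is less than $\eta/4$ if $\delta$ is small. By \eqref{QW}, the map is at distance less than $\eta$ from $-4W$. It therefore has a zero $z_p$ depending continuously on $p\in P'$.

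Put $\kappa=t_p\kappa_p(z_p)$ for $p\in P'$ and $\kappa=0$ otherwise, and let $\gamma_p=\kappa+Sv$. This form solves the equation and satisfies the required estimate. The estimate also shows that $p\mapsto\gamma_p\in H^6_0$ is continuous at the points outside $P'$.

\smallskip
\emph{Step 4: regularity.}
The solution of \eqref{fix} is the limit in $H^4_0$ of the functions $v_0=0$, $v_{l+1}=h_p-\cN_{\psi_p}(\kappa+Sv_l)$, all of which lie in $C_0^\infty$. We claim that for each $j$ the norms $\|v_l\|_{4+j}$ are bounded independently of $l$ and $p$. This is known for $j=0$. Assume it for $j-1$ and let $|I|=j$. As $\tau_0$ commutes with translations, the chain rule gives
\[
\partial^I\cN_\psi(\gamma)=D\cN_\psi(\gamma)(\partial^I\gamma)+R_I,
\]
where $\|R_I\|_4$ is bounded in terms of $\|\psi\|_{5+j}$ and $\|\gamma\|_{5+j}$. For $\gamma=\kappa+Sv_l$, the last norm is bounded by the induction hypothesis. Moreover,
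\[
\partial^I\gamma=S\partial^Iv_l+[\partial^I,S]v_l+\partial^I\kappa,
\]
and the last two terms are bounded in $H^6_0$ by Lemma \ref{lin}. By \eqref{half}, we obtain $\|\partial^Iv_{l+1}\|_4\le\frac12\|\partial^Iv_l\|_4+C_j$, with $C_j$ independent of $l$ and $p$. This proves the claim.

Hence the $\gamma_p$ are smooth and bounded in every $H^k_0$. Being continuous in $p$ with values in $H^6_0$, they are continuous with values in every $H^k_0$ by interpolation.
\end{proof}

\section{Which functions are scalar torsions?}\label{s4}

The bound on $\gamma_p$ in Proposition \ref{loc} does not involve $\psi_p-\psi_0$. This allows us to apply the proposition successively on many small overlapping balls.

\subsection{Case 1: a coordinate ball}

\begin{lemma}\label{chart}
Let $U\subset\R^7$ be an open ball, $\psi_p$ a family of positive $4$-forms on $\bar U$, and $h_p$ a family of functions supported in a fixed compact subset of $U$. For every $\ep>0$ there is a family of $3$-forms $\gamma_p$, supported in a fixed compact subset of $U$, such that $\psi_p+\d\gamma_p$ is positive,
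\[
\tau_0(\psi_p+\d\gamma_p)=\tau_0(\psi_p)+h_p,\qquad\|\d\gamma_p\|_{C^{0,1/2}}<\ep,
\]
and $\gamma_p=0$ whenever $h_p=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subset\Lambda^4_+$ be a compact set whose interior contains all values of the $\psi_p$, and let $E>0$ be a bound for $|h_p|$. We first prove the statement, for every sufficiently small $\rho>0$, with the H\"older estimate replaced by
\begin{equation}\label{est}
|\d\gamma_p|\le C_2(E\rho)^{1/2},\qquad|\nabla\d\gamma_p|\le C_2(E/\rho)^{1/2}.
\end{equation}
Here $C_2$, like the other constants named below, depends only on $\mathcal K$ and $\dim P$. How small $\rho$ must be depends on all the data.

Since $P\times\bar U$ is contractible, there is a continuous map $A:P\times\bar U\to\GL^+(7,\R)$ with $A(p,x)^*\psi_p(x)=\psi_0$. As $\G_2$ is compact, $A$ and $A^{-1}$ are bounded in terms of $\mathcal K$. Choose $c>0$ such that all the ellipsoids $cA(p,x)B$ contain $[-1,1]^7$. Fix $\chi\in C_c^\infty((-1,1)^7)$ whose translates by $\mathbb Z^7$ add up to $1$, and let $\chi_k(x)=\chi(x/\rho-k)$. For the finitely many $k\in\mathbb Z^7$ such that $\supp\chi_k$ meets the given compact set, define
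\[
F_k(y)=\rho k+c\rho\,A(p,\rho k)\,y,\qquad h_k=c\rho\,(\chi_kh_p)\circ F_k\in C_0^\infty.
\]
For small $\rho$, the sets $F_k(\bar B)$ lie in a fixed compact subset of $U$. The number of them meeting any given one is bounded by a constant, and so are the linear parts of the maps $F_l^{-1}F_k$.

For a 4-form $\alpha$ write $\alpha^{(k)}=(c\rho)^{-4}F_k^*\alpha$. For small $\rho$ we have, uniformly in $k$ and $p$,
\[
\|\psi_p^{(k)}-\psi_0\|_5=O(\rho),\qquad\|h_k\|_4\le C_3E\rho.
\]
Order the indices $k$ in any way. At step $k$, apply Proposition \ref{loc} to the family $\big(\psi_p+\sum_{l<k}\d\gamma_l\big)^{(k)}$ and to $h_k$. This yields $\tilde\gamma_k$ with $\|\tilde\gamma_k\|_6\le C(C_3E\rho)^{1/2}$, and we set $\gamma_k=(c\rho)^4(F_k^{-1})^*\tilde\gamma_k$. By the bounded overlap,
\[
\Big\|\big(\psi_p+\textstyle\sum_{l<k}\d\gamma_l\big)^{(k)}-\psi_0\Big\|_5\le O(\rho)+C_4(E\rho)^{1/2}.
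\]
So the hypotheses of the proposition hold at every step once $\rho$ is small. By \eqref{scal}, step $k$ adds exactly $\chi_kh_p$ to the scalar torsion. Thus $\gamma_p=\sum_k\gamma_k$ solves the equation, and it vanishes if $h_p$ does. The estimates \eqref{est} follow from the embedding $H^5(B)\subset C^1(\bar B)$ and the bounded overlap.

To conclude, apply this result $n$ times in succession with $h_p/n$ in place of $h_p$. Use radii with $\rho_1\le1$ and $\rho_{i+1}\le\rho_i/4$, so small that the values of the forms stay in the interior of $\mathcal K$. The total perturbation $\alpha$ satisfies $|\alpha|\le2C_2(E/n)^{1/2}$ and, for $|x-y|=t$,
\[
|\alpha(x)-\alpha(y)|\le C_2(E/n)^{1/2}\sum_i\min\big(2\rho_i^{1/2},\,t\rho_i^{-1/2}\big)\le6\,C_2(E/n)^{1/2}\,t^{1/2}.
\]
It remains to take $n$ large.
\end{proof}

\subsection{Case 2: arbitrary manifolds}

\begin{theorem}\label{thpar}
Let $\psi_p$ be a family of positive $4$-forms and $f_p$ a family of functions on an oriented $7$-manifold $M$. Let $X\subset M$ be a closed set outside which $\tau_0(\psi_p)=f_p$ for all $p$, let $O$ be an open neighbourhood of $X$, and let $\mathcal U$ be a neighbourhood of $0$ in $\Omega^4(M)$ for the strong $C^{0,1/2}$ topology. Then there is a family of $3$-forms $\gamma_p$ supported in $O$ such that:
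\begin{enumerate}[$1)$]
\item $\d\gamma_p\in\mathcal U$, and $\psi_p+t\,\d\gamma_p$ is positive for all $t\in[0,1]$;
\item $\tau_0(\psi_p+\d\gamma_p)=f_p$;
\item $\gamma_p=0$ for every $p$ such that $\tau_0(\psi_p)=f_p$ on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $P$ is compact, we may assume that $\mathcal U$ is convex and that all forms in $\psi_p+\mathcal U$ are positive. Cover $X$ by a locally finite sequence of coordinate balls $U_i$ with compact closures in $O$, and choose $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i=1$ on $X$. There are $\ep_i>0$ such that $\sum\alpha_i\in\mathcal U$ whenever each $\alpha_i$ is supported in $U_i$ and has $C^{0,1/2}$ norm less than $\ep_i$.

Apply Lemma \ref{chart} successively on $U_1,U_2,\dots$, each time to the family of 4-forms obtained so far, with $h_p=\chi_i\,(f_p-\tau_0(\psi_p))$ and $\ep=\ep_i$. The sum of the resulting 3-forms is locally finite and has the required properties.
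\end{proof}

\begin{corollary}\label{weq}
For every oriented $7$-manifold $M$ and every $f\in C^\infty(M)$, the inclusion of the space of coclosed $\G_2$-structures with $\tau_0=f$ into the space of all coclosed $\G_2$-structures is a weak homotopy equivalence.
\end{corollary}

\begin{proof}
Let $\psi_p$ be a family of closed positive 4-forms with $\tau_0(\psi_p)=f$ for $p\in\partial P$. Then $\psi_p+t\,\d\gamma_p$ is a homotopy of closed positive forms, constant on $\partial P$, which ends in the smaller space. This holds for discs of all dimensions, including $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The first assertion is Theorem \ref{thpar} with $P$ a point. For the second, suppose that positive forms $\psi_n$ with $\tau_0(\psi_n)=f$ converge locally in $C^{0,\theta}$ to $\psi=*_\f\f$, where $\theta>\frac12$. Then $\f_n=\Theta(\psi_n)$ converges to $\f$ in $H^{1/2}_{\rm loc}$, so $\d\f_n$ converges to $\d\f$ in $H^{-1/2}_{\rm loc}$. For every test function $u$ we get
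\[
\int u\,\d\f\W\f=\lim\int u\,\d\f_n\W\f_n=\lim\,7\int uf\vol_{\f_n}=7\int uf\vol_\f.
\]
Hence $\tau_0(\psi)=f$.
\end{proof}

\section{When is a metric a limit of purely coclosed metrics?}\label{s5}

In this section $(M,g)$ is a Riemannian spin 7-manifold and we use the notation of Sect.~\ref{sspin}. A 4-form with $\mu_g(\alpha)\le1$ is a sum of forms $\Psi(r_j)$ with $\sum|r_j|^2=1$. We shall merge the summands one at a time, by adding exact forms.

\subsection{Merging two spinor fields}

\begin{lemma}\label{merge}
Let $s$ be a nowhere vanishing spinor field, $r$ a compactly supported spinor field with $|r|<|s|$, and $\ep>0$. There are a $3$-form $\gamma$ supported in $\supp r$ and a spinor field $s'$ such that
\[
|s'|^2=|s|^2+|r|^2,\qquad|\Psi(s)+\Psi(r)+\d\gamma-\Psi(s')|<\ep.
\]
Moreover, $s'$ is homotopic to $s$ through nowhere vanishing fields which agree with $s$ outside $\supp r$.
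\end{lemma}

\begin{proof}
Define $\theta$ by $\tan2\theta=2\langle s,r\rangle/(|s|^2-|r|^2)$ and $|\theta|<\pi/4$. Replacing $(s,r)$ by
\[
(s\cos\theta+r\sin\theta,\ r\cos\theta-s\sin\theta)
\]
does not change $s\otimes s+r\otimes r$, preserves the inequality $|r|<|s|$, and changes $s$ by a homotopy of the allowed kind. So we may assume $r\perp s$.

On the open set $O=\{r\ne0\}$ there is a unit 1-form $\nu$ with $r=\frac{|r|}{|s|}\,\nu\cdot s$. Define a spinor field $\sigma$ and a function $b\geq0$ on $M$ by
\[
\sigma=\big(|s|^2+|r|^2\big)^{1/2}\frac{s}{|s|},\qquad e^{-b}=\frac{|s|^2-|r|^2}{|s|^2+|r|^2}.
\]
Note that $b>0$ exactly on $O$. On $O$, let $\sigma'=\nu\cdot\sigma$ and $\Xi_0=\frac12(\Psi(\sigma)+\Psi(\sigma'))$. For $z\in\mathbb C$, let $\Xi(z)$ be the 4-form acting as
\[
-4\,\mathrm{Re}(z)\,(\sigma\otimes\sigma-\sigma'\otimes\sigma')-4\,\mathrm{Im}(z)\,(\sigma\otimes\sigma'+\sigma'\otimes\sigma).
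\]
By \eqref{Psi},
\begin{equation}\label{circ}
\Psi(s)+\Psi(r)=\Xi_0+\Xi(e^{-b}),\qquad
\Psi\big(\sigma\cos\tfrac t2+\sigma'\sin\tfrac t2\big)=\Xi_0+\Xi(e^{it}).
\end{equation}
As $\nu\cdot\sigma=\sigma'$ and $\nu\cdot\sigma'=-\sigma$, the form $\Xi(z)$ anticommutes with $\nu$. Hence $\Xi(z)=\nu\W\beta(z)$, where $\beta(z)=\nu^\sharp\lrcorner\,\Xi(z)$ is real linear in $z$. We have $|\beta(z)|\le C|z|$ on $O$ for some constant $C$.

Let $\eta>0$, and choose $\zeta\in C_c^\infty(O)$ with values in $[0,1]$ and equal to $1$ where $b\ge\eta$. Then $z_0=e^{-\zeta^2b}$ satisfies $|z_0-e^{-b}|\le\eta$. Cover $\supp\zeta$ by open sets $V_1,\dots,V_n\subset O$, no point lying in more than eight of them, on which there are functions $u_k$ with $|\d u_k-\nu|<\eta$. Choose $\chi_k\in C_c^\infty(V_k)$ with $\sum\chi_k^2=1$ on $\supp\zeta$.

The mean value of $t\mapsto e^{iA\cos t}$ is the Bessel function $J_0(A)$. The even function $-\log J_0$ has a non-degenerate minimum at $0$, and it increases to infinity, with positive derivative, up to the first zero of $J_0$. So there is a smooth odd function $\mathcal A$ on $\R$ with $J_0(\mathcal A(y))=e^{-y^2}$. Put $A_k=\mathcal A(\zeta\chi_k\sqrt b)\in C_c^\infty(V_k)$ and define inductively
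\[
z_k=z_{k-1}\,\frac{e^{iA_k\cos(\lambda_ku_k)}}{J_0(A_k)},
\]
where the constants $\lambda_k$ will be chosen below. Since $\prod_kJ_0(A_k)=z_0$, we have $|z_k|\le1$ and $z_n=e^{i\vartheta}$, with $\vartheta=\sum_kA_k\cos(\lambda_ku_k)$.

Write $z_k-z_{k-1}=w_k(x,\lambda_ku_k(x))$, where
\[
w_k(x,t)=z_{k-1}(x)\left(\frac{e^{iA_k(x)\cos t}}{J_0(A_k(x))}-1\right).
\]
This function is periodic with zero mean in $t$, so $W_k(x,t)=\int_0^tw_k(x,t')\,\d t'$ is periodic as well. The 3-form $\gamma_k=\lambda_k^{-1}\beta\big(W_k(x,\lambda_ku_k)\big)$ is supported in $V_k$ and satisfies
\[
\d\gamma_k=\d u_k\W\beta(z_k-z_{k-1})+O(\lambda_k^{-1}),
\]
where the implied constant depends on $\lambda_1,\dots,\lambda_{k-1}$ but not on $\lambda_k$. Choosing $\lambda_1,\lambda_2,\dots$ large in turn, we get $|\d\gamma_k-\Xi(z_k-z_{k-1})|\le3C\eta$ on $V_k$, while this difference vanishes outside $V_k$. Therefore $\gamma=\sum\gamma_k$ satisfies
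\[
|\Xi(e^{-b})+\d\gamma-\Xi(e^{i\vartheta})|\le25\,C\eta.
\]
Let $s'=\sigma\cos\frac\vartheta2+\sigma'\sin\frac\vartheta2$ on $O$, and $s'=\sigma=s$ elsewhere. This field is smooth, since $\vartheta$ has compact support in $O$. For small $\eta$, the required inequality follows from \eqref{circ}. The homotopy is obtained by scaling $\vartheta$ to zero and then rescaling $\sigma$ to $s$.
\end{proof}

\begin{proposition}\label{approx}
Let $\alpha$ be a closed $4$-form with $\mu_g(\alpha)\le1$ everywhere, and let $\ep>0$ be a continuous function. Every homotopy class of $\G_2$-structures on $M$ contains a purely coclosed structure $\f$ with $[*_\f\f]=[\alpha]$ and $|g_\f-g|_g<\ep$.
\end{proposition}

\begin{proof}
As the space of metrics is convex, the homotopy class contains a structure inducing $g$. Its 4-form is $\Psi(s)$ for some spin structure and some unit spinor field $s$.

Let $\ep'>0$ be a continuous function, and choose a smooth function $0<\delta<1$ with $\delta|\alpha|<\ep'/2$. The symmetric endomorphism
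\[
E=\tfrac18\big(\Id-(1-\delta)\,\alpha\,\cdot\big)
\]
of $\Sigma$ has trace $1$ and satisfies $E\ge\frac\delta8\Id$. If $s_0=\frac14\sqrt\delta\,s$, then $E-s_0\otimes s_0$ is positive definite, so it has a smooth square root. Apply this square root to local orthonormal frames of $\Sigma$, multiplied by cut-off functions whose squares form a partition of unity. This gives a locally finite sum
\[
E=s_0\otimes s_0+\sum_{j\ge1}r_j\otimes r_j
\]
with each $r_j$ compactly supported. Replacing $r_j$ by $n_j$ copies of $r_j/\sqrt{n_j}$, we may assume $|r_j|<|s_0|$. By \eqref{Psi},
\[
|s_0|^2+\sum_j|r_j|^2=1,\qquad(1-\delta)\,\alpha=\Psi(s_0)+\sum_j\Psi(r_j).
\]

For $j=1,2,\dots$, apply Lemma \ref{merge} to $s_{j-1}$ and $r_j$, with error less than $2^{-j-1}\min_{\supp r_j}\ep'$, and call the result $\gamma_j$ and $s_j$. This is possible because $|s_{j-1}|\ge|s_0|$. Only finitely many steps affect any compact set. Hence $\gamma=\sum\gamma_j$ and $s_\infty=\lim s_j$ are smooth, $s_\infty$ is a unit spinor field homotopic to $s$, and
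\[
|\alpha+\d\gamma-\Psi(s_\infty)|<\ep'.
\]
If $\ep'$ is small, the segment from $\Psi(s_\infty)$ to the closed form $\psi=\alpha+\d\gamma$ consists of positive forms, and $|g_\psi-g|_g<\ep/2$. We conclude by applying Theorem \ref{thpar} to $\psi$, with $f=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thB}]
Part (i) is Proposition \ref{approx} with $\alpha=0$.

For part (ii), suppose first that $\mu_g(a)\le1$. For every constant $c>1$ we have $\mu_{c^2g}(a)<1$, so Proposition \ref{approx} applies to the metric $c^2g$ and some representative of $a$. Letting $c\to1$ gives the desired approximation.

Conversely, let $\psi_n\in a$ be positive forms with $g_{\psi_n}\to g$ uniformly. There are endomorphisms $A_n$ of $TM$, converging uniformly to the identity, with $A_n^*g_{\psi_n}=g$. Then $\mu_g(A_n^*\psi_n)=1$, and $\psi_n-A_n^*\psi_n\to0$ uniformly. Thus $\sup_M\mu_g(\psi_n)\to1$, and $\mu_g(a)\le1$.
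\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Take any $\alpha\in a$ and any metric $g$. For a sufficiently large function $c$ we have $\mu_{c^2g}(\alpha)=c^{-4}\mu_g(\alpha)\le1$, so the first assertion follows from Proposition \ref{approx}. If $M$ is closed, the inclusion of the space of coclosed G$_2$-structures into the space of all G$_2$-structures is a homotopy equivalence by \cite[Thm.~1.8]{CN}. The second assertion now follows from Corollary \ref{weq} with $f=0$.
\end{proof}

\begin{remark}\label{remC1}
If $\f$ is purely coclosed, the scalar curvature of $g_\f$ is $-\frac12|\d\f|^2$, by \cite[(4.28)]{Bry}. In coordinates, scalar curvature is the divergence of a function of $(g,\partial g)$ plus another such function. It therefore passes to $C^1$ limits as a distribution. So a metric whose scalar curvature is positive at some point is not a $C^1$ limit of metrics induced by purely coclosed G$_2$-structures.
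\end{remark}

The Killing spinor equations of the G$_2$-Strominger system can now be solved with any dilaton.

\begin{corollary}
Let $(M,g)$ be a Riemannian spin $7$-manifold and $f\in C^\infty(M)$. There are $\G_2$-structures $\f$ with $g_\f$ arbitrarily $C^0$-close to $g$ such that
\[
\d*_\f\f=-2\,\d f\W*_\f\f,\qquad\d\f\W\f=0.
\]
\end{corollary}

\begin{proof}
These equations say that $e^{3f/2}\f$, whose metric is $e^fg_\f$, is purely coclosed. Apply Theorem \ref{thB}(i) to the metric $e^fg$.
\end{proof}

\section{Applications to nilmanifolds}\label{s6}

On a nilmanifold, the criterion of Theorem \ref{thB} reduces to a finite-dimensional convex problem on the Lie algebra.

\begin{proof}[Proof of Corollary \ref{cornil}]
We use the symmetrization of \cite{Bel}. Given a form $\alpha$ on $\Gamma\backslash N$, let $\bar\alpha\in\Lambda^*\gn^*$ be obtained by averaging its coefficients in a left-invariant coframe. Since $N$ is unimodular, the derivative of a function along a left-invariant vector field has zero average, so averaging commutes with $\d$. By Nomizu's theorem \cite{Nom}, a closed form $\alpha$ is the sum of an invariant form and an exact form. It follows that $[\bar\alpha]=[\alpha]$.

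By convexity, $\mu_g(\bar\alpha)\le\sup\mu_g(\alpha)$. Hence $\mu_g(a)$ is the infimum of $\mu_g$ over the invariant representatives of $a$. This infimum is attained, because $\mu_g$ is homogeneous and positive on $\Lambda^4\gn^*\smallsetminus\{0\}$. The statement follows from Theorem \ref{thB}.
\end{proof}

We end with an explicit example. No left-invariant G$_2$-structure on the group with Lie algebra $\gh_3\oplus\R^4$ is purely coclosed \cite{dBMR}. Nevertheless, every left-invariant metric on it is induced exactly by a non-invariant purely coclosed structure, which descends to a compact quotient.

\begin{example}
By \cite[Prop.~5.1]{dBMR}, every left-invariant metric on this group has an orthonormal left-invariant coframe of the form
\[
e^2=\d x_2+ct\,\d x_1,\qquad e^7=\d t,\qquad e^i=\d x_i\quad(i=1,3,4,5,6),
\]
for some $c>0$. Let $\omega=e^{12}+e^{34}+e^{56}$ and $\Omega_\pm=(e^1\pm ie^2)\W(e^3+ie^4)\W(e^5+ie^6)$. Then $\d\omega=0$ and $\d\Omega_+=\frac{ic}2\,e^7\W(\Omega_++\Omega_-)$. The G$_2$-structure
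\[
\f=\omega\W e^7+\mathrm{Re}\big(e^{-ict/2}\Omega_+\big)
\]
induces the given metric, and $*_\f\f=\frac12\omega^2+\mathrm{Im}(e^{-ict/2}\Omega_+)\W e^7$ is closed. Moreover,
\[
\d\f=\tfrac c2\,e^7\W\mathrm{Re}\big(ie^{-ict/2}\Omega_-\big),
\]
and $\Omega_-\W\Omega_+=\Omega_-\W\overline{\Omega}_+=0$. So $\f$ is purely coclosed. It is invariant under the lattice generated by the unit translations in $x_1,x_3,\dots,x_6$, the translation of $x_2$ by $4\pi$, and the map $(t,x_2)\mapsto(t+4\pi/c,\ x_2-4\pi x_1)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGM} G.~Bazzoni, A.~Garv\'in, V.~Mu\~noz, Purely coclosed G$_2$-structures on nilmanifolds, arXiv:2111.08399.

\bibitem{BP} G.~Bazzoni, G.~Petracci, Purely coclosed G$_2$-structures on nilmanifolds -- II, arXiv:2510.25511.

\bibitem{Bel} F.~A.~Belgun, On the metric structure of non-K\"ahler complex surfaces, \emph{Math. Ann.} {\bf 317} (2000), 1--40.

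\bibitem{Bry} R.~L.~Bryant, Some remarks on G$_2$-structures, \emph{Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109.

\bibitem{CGT} A.~Clarke, M.~Garcia-Fernandez, C.~Tipler, $T$-dual solutions and infinitesimal moduli of the G$_2$-Strominger system, \emph{Adv. Theor. Math. Phys.} {\bf 26} (2022).

\bibitem{CM} M.~Costabel, A.~McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, \emph{Math. Z.} {\bf 265} (2010), 297--320.

\bibitem{CN} D.~Crowley, J.~Nordstr\"om, New invariants of G$_2$-structures, \emph{Geom. Topol.} {\bf 19} (2015), 2949--2992.

\bibitem{CR} S.~Czimek, I.~Rodnianski, Obstruction-free gluing for the Einstein equations, arXiv:2210.09663.

\bibitem{dBMR} V.~del Barco, A.~Moroianu, A.~Raffero, Purely coclosed G$_2$-structures on 2-step nilpotent Lie groups, arXiv:2006.15925.

\bibitem{FG} M.~Fern\'andez, A.~Gray, Riemannian manifolds with structure group G$_2$, \emph{Ann. Mat. Pura Appl.} {\bf 132} (1982), 19--45.

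\bibitem{FI} T.~Friedrich, S.~Ivanov, Killing spinor equations in dimension 7 and geometry of integrable G$_2$-manifolds, \emph{J. Geom. Phys.} {\bf 48} (2003), 1--11.

\bibitem{Gra} A.~Gray, Vector cross products on manifolds, \emph{Trans. Amer. Math. Soc.} {\bf 141} (1969), 465--504.

\bibitem{Gro} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Joy} D.~D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{Kui} N.~H.~Kuiper, On $C^1$-isometric imbeddings I, II, \emph{Indag. Math.} {\bf 17} (1955), 545--556, 683--689.

\bibitem{Loh} J.~Lohkamp, Curvature $h$-principles, \emph{Ann. of Math.} {\bf 142} (1995), 457--498.

\bibitem{MOT} Y.~Mao, S.-J.~Oh, Z.~Tao, Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties, arXiv:2308.13031.

\bibitem{May} L.~H.~Mayther, Relative $h$-principles for closed stable forms, arXiv:2309.08721.

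\bibitem{Nash} J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} {\bf 60} (1954), 383--396.

\bibitem{Nom} K.~Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, \emph{Ann. of Math.} {\bf 59} (1954), 531--538.

\end{thebibliography}

\end{document}
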